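\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Sharp bounds for the number of limit cycles in regularizations of planar two-fold bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the limit cycles of regularized codimension one two-fold singularities in planar piecewise smooth (PWS) systems. The count is made in a full neighbourhood of the singularity, uniformly in the unfolding and regularization parameters. Kristiansen and Hogan showed that regularization can create saddle-node bifurcations of limit cycles, and asked whether this can be avoided. Under one explicit non-degeneracy condition, we prove that the regularization by $\tanh$ has at most two limit cycles, and we give a sign condition that decides between one and two. We then show that this bound characterizes $\tanh$: up to an affine change of its argument, every other smooth regularization function produces at least three limit cycles for an open set of two-folds. Finally, we show that each individual non-degenerate two-fold has a Sotomayor--Teixeira regularization with at most one limit cycle and no saddle-node bifurcation. All results hold for both the invisible and the visible-invisible two-fold.
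\end{abstract}

\section{Introduction}\label{sec:intro}
Piecewise smooth (PWS) systems model processes that switch abruptly, such as friction, relay control and gene regulation \cite{dB,Fil}. In the plane, such a system consists of two smooth vector fields $X^\pm$, acting on either side of a switching line. For analysis and computation the switch is often replaced by a monotone transition across a layer of width $\epsilon$. Sotomayor and Teixeira \cite{ST} used regularization functions $\phi$ that are constant outside the layer. In applications a sigmoid such as $\tanh$ is more common. The PWS model does not determine $\phi$, so one would like to know how much dynamics a given choice adds, and which choice adds least.

We study this question for the two-fold bifurcation, in which a fold of $X^+$ collides with a fold of $X^-$. Of the seven generic cases \cite{KRG}, two give local limit cycles after regularization: the invisible case $II_2$ and the visible-invisible case $VI_3$. Kristiansen and Hogan \cite{KH} found a Hopf bifurcation in both. Their main theorem on limit cycles continues the Hopf cycles to the crossing cycles of the PWS system in case $II_2$, and gives a family of canard cycles in case $VI_3$. They also showed that a suitable $\phi$ forces at least one saddle-node bifurcation of limit cycles, in case $VI_3$ subject to a conjectured connection between the two families. Their periodic orbits are locally unique, but their total number is not bounded. The paper ends by asking whether saddle-node bifurcations are an unavoidable effect of regularization.

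Bonet-Rev\'es, Larrosa and M-Seara \cite{BLS} studied the same problem by topological methods. They obtained uniqueness results under hypotheses on a Melnikov function, treated the linear regularization function in case $VI_3$, and showed that the stability of the canard cycles depends on $\phi$. Huzak and Kristiansen \cite{HK23} used the slow divergence integral to produce arbitrarily many canard cycles by varying $\phi$; see \cite{DHP,HP} for related constructions. Upper bounds were obtained in \cite{HK24,HHPY,HKPS}. They concern cycles close to sliding cycles of a fixed positive size, and so they do not cover cycles that shrink to the two-fold.

In this paper we count all periodic orbits near the two-fold. We prove three things for non-degenerate two-folds.
\begin{itemize}
\item With $\phi=\tanh$ there are at most two limit cycles, and two do occur.
\item Every other smooth $\phi$, apart from the functions $\tanh(c_1z+c_2)$, gives at least three limit cycles for some two-folds.
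\item If $\phi$ may depend on the two-fold, there is a Sotomayor--Teixeira function for which the limit cycle is always unique and hyperbolic.
\end{itemize}
This answers the question of \cite{KH} for the two-fold. Saddle-node bifurcations can be avoided for any given system, but no single regularization function avoids them for all systems.

The proofs have two main ingredients. The first is an estimate of the Floquet exponent of every periodic orbit that is large in the scaling chart. It reduces the count to a Melnikov function, which comes from \cite{KS,KH}. The second is a Chebyshev property of the three integrals that make up this function for $\tanh$. A related problem arises in the birth of classical canard cycles \cite{DR}, and was treated with computer assistance in \cite{FTV}. Our argument is by hand. It uses a convolution identity and ideas from total positivity \cite{Kar}.

Sections~\ref{sec:prelim} and~\ref{sec:reg} introduce the PWS system and its regularization, and section~\ref{sec:main} collects the main results. Section~\ref{sec:eq} treats equilibria. In section~\ref{sec:lc} we reduce the count of limit cycles to the Melnikov function. Section~\ref{sec:tanh} deals with $\tanh$ and section~\ref{sec:other} with all other functions. In section~\ref{sec:remove} we construct regularizations without saddle-node bifurcations. Section~\ref{sec:ex} gives examples and section~\ref{sec:concl} concludes.

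\section{Preliminaries}\label{sec:prelim}
Let $X=(X^-,X^+)$, where $X^\pm(x,y,\mu)$ is $C^\infty$ near the origin and acts on $\pm y>0$. We use the normalized equations of \cite{KH}:
\begin{equation}\label{eq:normal}
\begin{aligned}
X^+&=\begin{pmatrix}\delta+\zeta^+x+\OO(x^2+|y|+|\mu|)\\ x+\eta^+x^2+\chi^+y+\OO(\mathcal E)\end{pmatrix},\\
X^-&=\begin{pmatrix}\alpha+\zeta^-x+\OO(x^2+|y|+|\mu|)\\ -\beta(x-\mu)+\eta^-x^2+\chi^-y+\OO(\mathcal E)\end{pmatrix},
\end{aligned}
\end{equation}
with $\mathcal E=|x|^3+(|y|+|\mu|)(|x|+|y|+|\mu|)$.

\begin{assumption}
$\delta=\pm1$, $\alpha\beta\ne0$ and $\Omega\equiv\beta\delta+\alpha\neq0$.
\end{assumption}

When exactly one fold is visible, we take it to be that of $X^+$. By Lemma~\ref{lem:eq} below, limit cycles require $\alpha\delta<0$ and $\Omega>0$. This leaves the two types
\[
II_2:\quad \delta=-1,\ \alpha>0,\ \beta<0,\qquad\qquad VI_3:\quad \delta=1,\ \beta>-\alpha>0 .
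\]
For these types we put $\gamma=-\alpha/\beta>0$. Note that $\gamma<1$ in case $VI_3$. The higher order terms will enter through three constants:
\begin{equation}\label{eq:ABC}
A=\alpha(\zeta^++\chi^+)-\delta(\zeta^-+\chi^-),\quad B=-(\beta\eta^++\eta^-),\quad C=-(\beta\chi^++\chi^-).
\end{equation}
For fixed $\alpha,\beta,\delta$, the triple $(A,B,C)$ can take any value in $\R^3$.

\section{Regularization}\label{sec:reg}
\subsection{Regularization functions}
\begin{definition}
Let $\T$ be the set of $C^\infty$ functions $\phi:\R\to[-1,1]$ such that $\phi'>0$ wherever $|\phi|<1$, and
\[
\phi(z)\to\pm1,\qquad z\phi'(z)\to0\qquad\text{as }z\to\pm\infty .
\]
We call $\phi\in\T$ a \emph{Sotomayor--Teixeira function} if $\{|\phi|<1\}=(-1,1)$. We give $\T$ the metrizable topology in which $\phi_i\to\phi$ means convergence in $C^\infty$ on compact sets together with $\sup_z|z(\phi_i'-\phi')|\to0$.
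\end{definition}

The class $\T$ contains $\tanh$ and $\frac2\pi\arctan$. Put $z=y/\epsilon$ and $p(z)=\frac12(1+\phi(z))$. The regularized system is
\begin{equation}\label{eq:Xeps}
X_\epsilon=(F,G)=pX^++(1-p)X^- .
\end{equation}
We say that a statement about periodic orbits holds \emph{locally} if there are a closed square $U$ centred at the origin and $\mu_0,\epsilon_0>0$ such that it holds for the periodic orbits of $X_\epsilon$ in $U$, for $|\mu|\le\mu_0$ and $0<\epsilon\le\epsilon_0$.

Let
\[
f=\delta p+\alpha(1-p),\qquad g=p-\beta(1-p),\qquad \zeta=\zeta^+p+\zeta^-(1-p),
\]
and define $\eta$ and $\chi$ like $\zeta$. For $y=\mu=0$, with $p$ regarded as an independent variable, write $F=\tilde f(x,p)$ and $G=x\tilde g(x,p)$. Then $\tilde f=f+x\zeta+\OO(x^2)$, $\tilde g=g+x\eta+\OO(x^2)$ and
\begin{equation}\label{eq:FG}
\begin{aligned}
F&=\tilde f+\OO(|y|+|\mu|),\\
G&=x\tilde g+\chi y+\beta(1-p)\mu+\OO\big((|y|+|\mu|)(|x|+|y|+|\mu|)\big).
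\end{aligned}
\end{equation}

\subsection{The function $k$ and the non-degeneracy condition}
Let $X$ be of type $II_2$ or $VI_3$, and put $k=-f/g$. Direct computation gives
\begin{equation}\label{eq:kid}
\frac{dk}{dp}=\frac{\Omega}{g^2},\qquad \frac pg=\frac{\alpha-\beta k}{\Omega},\qquad \frac{1-p}g=-\frac{\delta+k}{\Omega}.
\end{equation}
Hence there are constants $\zeta_j,\eta_j,\chi_j$ with
\begin{equation}\label{eq:coef}
\begin{gathered}
\zeta/g=\zeta_0+\zeta_1k,\qquad \eta/g=\eta_0+\eta_1k,\qquad \chi/g=\chi_0+\chi_1k,\\
(A,B,C)=\Omega\,(\zeta_0+\chi_0,\ \eta_1,\ \chi_1).
\end{gathered}
\end{equation}
From now on $k$ is regarded as a function of $z$. It has a simple zero $z^*$, where $p=p^*\equiv\alpha/(\alpha-\delta)$.

In case $II_2$ we have $g>0$, and $k$ increases from $-\gamma$ to $1$ on $\R$. In case $VI_3$, $g$ vanishes at one point $z_c>z^*$, and we restrict $k$ to $z<z_c$. There $g<0$, and $k$ increases from $-\gamma$ to $\infty$, with
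\begin{equation}\label{eq:pole}
\begin{gathered}
k=-\frac1{\theta_0(z-z_c)}+d+\OO(z-z_c),\\
\theta_0=\frac{(1+\beta)^2\phi'(z_c)}{2\Omega}>0,\qquad
d=\frac{\alpha-1}{1+\beta}+\frac{\Omega\,\phi''(z_c)}{(1+\beta)^2\phi'(z_c)^2}.
\end{gathered}
\end{equation}
Our non-degeneracy condition is $\Delta\ne0$, where
\begin{equation}\label{eq:Delta}
\Delta=\begin{cases}A+\gamma B&\text{in case }II_2,\\ \gamma C-A-\gamma(\gamma+2d)B&\text{in case }VI_3.\end{cases}
\end{equation}

\begin{remark}
In case $II_2$, $2\Delta/(3\alpha)$ is the quadratic coefficient $\Delta_{II_2}$ of the PWS return map \cite{Fil,KH}. In case $VI_3$, $\Delta$ is a negative multiple of the cubic coefficient of the slow divergence integral of \cite{HK23}. It depends on $\phi$, in agreement with \cite{BLS}, and it replaces the $\phi$-independent constant $\Delta_{VI_3}$ of \cite{KH}.
\end{remark}

\subsection{The Melnikov function}
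Let $V(z)=\int_{z^*}^zk$ and $H=\frac12x_2^2+V(z)$. Since $V\to\infty$ at both ends of its domain, every level set $\{H=h\}$ with $h>0$ is an oval. Put
\[
\av w(h)=\iint_{H\le h}w\,dx_2\,dz,\qquad \Psi=\av1,\quad N=\av{k^2},\quad K=\av{zk'},\quad J=\av{k'},
\]
and
\begin{equation}\label{eq:R}
R(h)=\frac{A\Psi+BN+CK}{J}.
\end{equation}
In a Morse coordinate for $V$, $\av w$ is the integral of a smooth function over a disc of radius $\sqrt{2h}$. So $\av w/h$ and $R$ are smooth on $[0,\infty)$, and on compact intervals they depend continuously on $\phi$, with all derivatives. Integration by parts gives
\begin{equation}\label{eq:parts}
\av k=0,\qquad N=\av{x_2^2k'}=\frac{4\sqrt2}3\int k'\,(h-V)_+^{3/2}dz,\qquad N'=J .
\end{equation}

\begin{remark}\label{rem:affine}
Replacing $\phi(z)$ by $\phi(c_1z+c_2)$, with $c_1>0$, leaves $\Delta$ unchanged. It replaces $R(h)$ by $c_1^{-1}R(c_1h)$ plus a constant.
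\end{remark}

For $v>0$ let $z_-(v)<z_+(v)$ be the solutions of $V=v$, and put $j_\pm(v)=|k(z_\pm(v))|$. If $w=w(z)$, then
\begin{equation}\label{eq:abel}
\av w(h)=2\sqrt2\int_0^h(h-v)^{1/2}\omega_w(v)\,dv,\qquad \omega_w=\frac{w(z_+)}{j_+}+\frac{w(z_-)}{j_-}.
\end{equation}
The next lemma is a form of a known criterion \cite{LZ,GMV}.

\begin{lemma}\label{lem:mono}
If $\omega_{w_0}>0$ and $\omega_{w_1}/\omega_{w_0}$ is strictly increasing, then $(\av{w_1}/\av{w_0})'>0$ for $h>0$. Moreover, $(N/\Psi)'>0$ on $[0,\infty)$.
\end{lemma}
\begin{proof}
Consider the probability measure on $(0,h)$ proportional to $(h-v)^{1/2}\omega_{w_0}dv$. The derivative in question is the covariance of the two strictly increasing functions $\omega_{w_1}/\omega_{w_0}$ and $1/(2(h-v))$, so it is positive. For $N/\Psi$ the ratio is $j_+j_-$. This is nondecreasing, and strictly increasing near $v=0$, which is enough. At $h=0$ we use that $N/h^2$ and $\Psi/h$ have positive limits.
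\end{proof}

\section{Main results}\label{sec:main}
Throughout this section $X$ is of type $II_2$ or $VI_3$. The first result shows that $R$ controls all local periodic orbits, including those outside the scaling chart.

\begin{theorem}\label{thm:count}
Let $\phi\in\T$ and $\Delta\ne0$. Then $\Delta R'(h)>0$ for all large $h$. Suppose that $R'$ has $n<\infty$ zeros in $[0,\infty)$, counted with multiplicity.
\begin{itemize}
\item[(a)] Locally, $X_\epsilon$ has at most $n+1$ periodic orbits, counted with multiplicity.
\item[(b)] Suppose that the zeros are simple and positive. Then locally, for each $\epsilon$, exactly $n$ non-hyperbolic periodic orbits occur as $\mu$ varies. Each is a generic saddle-node bifurcation in the family born at the Hopf bifurcation, and this family continues smoothly up to $\partial U$. If $n=0$, the periodic orbit is attracting for $\delta\Delta>0$ and repelling for $\delta\Delta<0$.
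\item[(c)] For fixed $X$ and $n$, the functions $\phi$ that satisfy $\Delta\neq0$ and the hypothesis of (b) form an open subset of $\T$.
\end{itemize}
\end{theorem}

If $\phi$ is real analytic then so is $R$, and $n$ is automatically finite. For $\tanh$ we determine $n$.

\begin{theorem}\label{thm:tanh}
Let $\phi=\tanh$. Then $\Delta=A+\gamma B$ in case $II_2$ and $\Delta=\gamma(B+C)-A$ in case $VI_3$. Suppose that $\Delta\ne0$, and put
\[
L=2\Delta+(1-\gamma)C .
\]
Locally, $X_\epsilon$ has at most two periodic orbits, counted with multiplicity. Moreover:
\begin{itemize}
\item[(a)] If $L\Delta>0$, there is at most one periodic orbit, and it is hyperbolic.
\item[(b)] If $L\Delta<0$, then for each $\epsilon$ there is exactly one saddle-node bifurcation of periodic orbits, and two hyperbolic limit cycles coexist for an interval of values of $\mu$.
\end{itemize}
\end{theorem}

Both alternatives occur for both types; see section~\ref{sec:ex}. No other regularization function satisfies the same bound.

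\begin{theorem}\label{thm:rigid}
Suppose that $\phi\in\T$ is not of the form $\tanh(c_1z+c_2)$. Then for each of the types $II_2$ and $VI_3$ there is a non-empty open set of coefficients $(\alpha,\beta,A,B,C)$, with $\Delta\neq0$, that has the following property. For every small $\epsilon$ there is a $\mu=\OO(\epsilon)$ for which $X_\epsilon$ has three hyperbolic limit cycles within a distance $\OO(\sqrt\epsilon)$ of the origin.
\end{theorem}

This applies in particular to every Sotomayor--Teixeira function. The situation is different when $\phi$ is chosen after $X$.

\begin{theorem}\label{thm:remove}
Suppose that $A+\gamma B\ne0$ in case $II_2$, and that $(B,\,A-\gamma C)\ne(0,0)$ in case $VI_3$. Then there is a non-empty, relatively open set of Sotomayor--Teixeira functions for which, locally, $X_\epsilon$ has at most one periodic orbit and this orbit is hyperbolic. The family born at the Hopf bifurcation grows to $\OO(1)$ amplitude without any saddle-node bifurcation.
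\end{theorem}

By \eqref{eq:Delta}, the hypothesis of Theorem~\ref{thm:remove} says only that $\Delta\ne0$ for at least one $\phi$.

\section{Equilibria of the regularized system}\label{sec:eq}
We need the following elementary description; compare \cite{KH,BLS}.

\begin{lemma}\label{lem:eq}
Locally, there are no periodic orbits unless $\alpha\delta<0$ and $\Omega>0$. In that case the nullcline $F=0$ is a graph $z=z^*+\OO(|x|+|\mu|+\epsilon)$. There is a unique equilibrium, which has $x=\OO(|\mu|+\epsilon)$ and positive Jacobian determinant. Every periodic orbit surrounds it and consists of two graphs over an $x$-interval: an \emph{upper arc} above the nullcline and a \emph{lower arc} below it.
\end{lemma}
\begin{proof}
If $\alpha\delta>0$ then $F\neq0$. Let $\alpha\delta<0$. Then $F=0$ forces $z$ to be near $z^*$, and the implicit function theorem gives the graph. Along the graph, $dG/dx$ is close to $g(p^*)=\Omega/(\alpha-\delta)\ne0$. So there is exactly one equilibrium. Its Jacobian determinant is $\epsilon^{-1}(\Omega p'(z^*)+o(1))$. For $\Omega<0$ it is a saddle, and index theory excludes periodic orbits. For $\Omega>0$, the two halves of the nullcline on either side of the equilibrium are transversals. A periodic orbit meets each exactly once, and $\dot x\neq0$ elsewhere.
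\end{proof}

\section{Limit cycles of the regularized system}\label{sec:lc}
For a periodic orbit $\Gamma$, let $D$ be the closed region that it bounds and $|D|$ its area. Put
\[
\rho=\max\Big(\sqrt\epsilon,\ |\mu|,\ \max_\Gamma|x|\Big),\qquad \lambda=\oint_\Gamma\dv X_\epsilon\,dt .
\]
A \emph{shrinking sequence} consists of functions $\phi_i\to\phi$ in $\T$, parameters $(\mu_i,\epsilon_i)\to0$, and periodic orbits $\Gamma_i$ of the corresponding systems that tend to the origin. In sections~\ref{sec:apriori} and~\ref{sec:large} we work along such a sequence and omit the index. Note that $p'$ and $zp'$ are uniformly bounded, and that $zp'\to0$ when both $i$ and $|z|$ tend to infinity. The letter $c$ denotes various positive constants.

\subsection{A priori bounds}\label{sec:apriori}
When $\tilde g\ne0$ on $D$, we put
\[
\mathcal J=\iint_D\frac{p'}{\epsilon\tilde g^2}\,dx\,dy .
\]

\begin{lemma}\label{lem:apriori}
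We have $y=\OO(\rho^2)$ on $D$, and $\mu=\OO(\rho^2)$. If $X$ is of type $II_2$, or if $|\mu|/\epsilon\to\infty$, then eventually $\tilde g\neq0$ on $D$ and
\begin{equation}\label{eq:mubound}
\mu=\OO(\epsilon+|D|/\mathcal J).
\end{equation}
\end{lemma}
\begin{proof}
Where $|z-z^*|\ge1$ we have $|F|\ge c$, and so $dy/dx=\OO(\rho+|y|)$. Since $|x|\le\rho$, Gronwall's inequality gives $y=\OO(\epsilon+\rho^2)=\OO(\rho^2)$.

In case $II_2$, $\tilde g>0$. In case $VI_3$, $\tilde g$ vanishes on a smooth curve $z=Z(x)$ with $Z(0)=z_c$. On this curve \eqref{eq:FG} gives
\[
\frac d{dt}\big(y-\epsilon Z(x)\big)=\Big(\frac{\beta}{1+\beta}+o(1)\Big)\mu+\OO(\epsilon).
\]
If $|\mu|/\epsilon\to\infty$, this has a fixed sign. Then $\Gamma$ cannot meet the curve, and $D$ lies below it.

Now suppose that $\tilde g\ne0$ on $D$. With $p$ treated as an independent variable in the partial derivatives,
\[
\tilde g^2\dv(X_\epsilon/\tilde g)=\tilde g(F_x+G_y)-\tilde g_xF+\epsilon^{-1}p'\,(\tilde gG_p-\tilde g_pG).
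\]
The last bracket equals $\tilde g(x,0)X_2^+-\tilde g(x,1)X_2^-=-\beta\mu(1+\OO(\rho))+\OO(y)$. Hence
\begin{equation}\label{eq:dulac}
\dv\frac{X_\epsilon}{\tilde g}=\frac{E}{\tilde g^2}-\beta\mu\,\frac{p'}{\epsilon\tilde g^2}(1+\OO(\rho)),\qquad E=g(\zeta+\chi)-\eta f+\OO(\rho+|z|p').
\end{equation}
The integral of \eqref{eq:dulac} over $D$ is zero. The function $E$ is bounded. Also $\tilde g^{-2}=\OO(1+p'\tilde g^{-2})$, because $p'\ge c$ wherever $\tilde g$ is small. Thus $|\mu|\mathcal J=\OO(|D|+\epsilon\mathcal J)$, which is \eqref{eq:mubound}.

Each vertical section of $D$ is an interval of some length $l=\OO(\rho^2)$ that meets the nullcline. Its contribution to $\mathcal J$ is at least $c\min(1,l/\epsilon)$, and so at least $cl/\rho^2$. Therefore $|D|/\mathcal J=\OO(\rho^2)$. If $|\mu|/\rho^2\to\infty$ along a subsequence, then \eqref{eq:mubound} applies and gives a contradiction.
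\end{proof}

In particular, $\rho=\max(\sqrt\epsilon,\max_\Gamma|x|)$ eventually.

\subsection{Large limit cycles}\label{sec:large}
The next proposition needs no assumption on the rate at which $\epsilon/\rho^2$ tends to zero. It therefore covers the whole range between the scaling chart and cycles of small $\OO(1)$ amplitude.

\begin{proposition}\label{prop:large}
Along a shrinking sequence with $\epsilon/\rho^2\to0$,
\[
\lambda=\frac{4}{3\alpha}\big(\Delta+o(1)\big)\rho\quad\text{in case }II_2,\qquad
\lambda=-\frac{2\theta_0}{3\gamma\Omega}\big(\Delta+o(1)\big)\frac{\rho^3}\epsilon\quad\text{in case }VI_3 .
\]
\end{proposition}

For the proof, put $x=\rho\bar x$, $y=\rho^2\bar y$ and $t=\rho\bar t$. By Lemma~\ref{lem:apriori},
\begin{equation}\label{eq:bar}
d\bar x/d\bar t=f+\OO(\rho),\qquad d\bar y/d\bar t=\bar xg+\OO(\rho).
\end{equation}
Away from $\bar y=0$, $p$ tends to $0$ or $1$ and $zp'$ tends to $0$. The nullcline tends to $\bar y=0$, the equilibrium tends to the origin, and one of the two common ends of the arcs has $|\bar x|=1$. The right hand sides of \eqref{eq:bar} are bounded, so we may pass to uniform limits on bounded time intervals.

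\subsubsection{Case $II_2$}
Since $g\ge c$, a limit orbit crosses $\bar y=0$ transversally when $\bar x\ne0$. As $\Gamma$ crosses the nullcline just twice, its arcs converge, together with their time parametrizations, to
\begin{equation}\label{eq:parab}
\bar y=\tfrac12(1-\bar x^2)\qquad\text{and}\qquad \bar y=-\tfrac1{2\gamma}(1-\bar x^2).
\end{equation}
These bound areas $\frac23$ and $\frac2{3\gamma}$. In the time $d\tau=\tilde g\,dt$, the arcs have durations $(2+o(1))\rho$ and $(2/\gamma+o(1))\rho$.

For $\pm\bar y>0$, the bounded function $E/\tilde g^2$ tends to a constant $E_\pm$. These constants are the values of $(\zeta+\chi+k\eta)/g$ at $k=1$ and $k=-\gamma$. By \eqref{eq:coef},
\[
E_++E_-/\gamma=(1+1/\gamma)(A+\gamma B)/\Omega=\Delta/\alpha .
\]
Since $\int_0^1g^{-2}dp=-1/\beta$, we have $-\beta\mathcal J=(2+o(1))\rho$. Integrating \eqref{eq:dulac} over $D$ now gives
\[
\mu=-\frac{\Delta}{3\alpha}\rho^2+o(\rho^2).
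\]
Next we claim that
\[
-\beta\oint_\Gamma\frac{p'}{\epsilon\tilde g^2}\,d\tau=\frac{2+o(1)}\rho .
\]
On the two pieces of $\Gamma$ with $|\bar x|\ge\frac12$ we have $dy/d\tau=x+\OO(\rho^2)$, and the measure $dp$ concentrates at $\bar y=0$, where $|\bar x|\to1$. So each piece contributes $(1+o(1))/\rho$. On the rest of $\Gamma$ we have $p'/\epsilon=zp'/y=o(\rho^{-2})$. This proves the claim.

Finally, $\lambda$ is unchanged by the change of time. Integrating \eqref{eq:dulac} along $\Gamma$ gives
\[
\lambda=\frac{2\Delta}\alpha\rho+\frac{2\mu}\rho+o(\rho)=\frac{4\Delta}{3\alpha}\rho+o(\rho).
\]

\subsubsection{Case $VI_3$}
Here the motion is clockwise. On the lower arc $g\le-c$. Following this arc from the end with $|\bar x|=1$, we see as before that it converges to the second parabola in \eqref{eq:parab}. In particular its ends tend to $\bar x=\pm1$.

Fix a small $\sigma>0$. For $z\le z_c-\sigma$, $g$ is negative and bounded away from zero. So the upper arc reaches $z=z_c-\sigma$ within a $\bar t$-time $\OO(\epsilon/\rho^2)$ of each of its ends. In between, it stays in the strip $|z-z_c|\le\sigma$. Indeed, an excursion below the strip would begin with $G\le0$ and end, at a larger $x$, with $G\ge0$. This is impossible because $G_x<0$ on $z=z_c-\sigma$. An excursion above the strip is excluded in the same way, because $G_x>0$ on $z=z_c+\sigma$. In the strip $F\ge c$. Hence the period of $\Gamma$ is $\OO(\rho)$, $\bar y\to0$ on the upper arc, and
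\begin{equation}\label{eq:area}
|D|=\Big(\frac2{3\gamma}+o(1)\Big)\rho^3,\qquad \oint_\Gamma y\,dt=\frac{|D|}\alpha+o(\rho^3).
\end{equation}

We also have $\mu=o(\rho^2)$. Otherwise \eqref{eq:mubound} applies along a subsequence with $|\mu|\ge c\rho^2$. The position of the upper arc gives $\liminf\mathcal J/\rho\ge c/\sigma$, with $c$ independent of $\sigma$. So $|D|/\mathcal J=o(\rho^2)$, a contradiction.

Now define
\[
\theta(x)=\frac{p'\tilde g_p}{\tilde f}\bigg|_{z=Z(x)},\qquad w(x,z)=\frac{p'\tilde g_p-\theta(x)\tilde f}{\tilde g}.
\]
Then $\theta(0)=\theta_0$. The numerator of $w$ vanishes on $z=Z(x)$, so $w$ is smooth, and $w$ and $w_x$ are uniformly bounded for $z\in\R$. By \eqref{eq:FG}, on $\Gamma$ we have
\[
\epsilon\dv X_\epsilon=xp'\tilde g_p+\OO(\epsilon+|\mu|)=x\theta F+wG-w\chi y+o(\rho^2).
\]
The term $x\theta F$ is a total derivative. By Green's theorem,
\[
\epsilon\lambda=-\iint_Dw_x\,dx\,dy-\oint_\Gamma w\chi y\,dt+o(\rho^3).
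\]
For $\bar y<0$ we may replace $w$, to leading order, by $-\theta(x)\tilde f(x,0)/\tilde g(x,0)$, and the same holds for $w_x$. With \eqref{eq:area} this gives
\begin{equation}\label{eq:lamVI}
\epsilon\lambda=\gamma\theta_0|D|\left(\frac{\theta'(0)}{\theta_0}+\frac{\zeta^-+\chi^-}\alpha+\frac{\eta^-}\beta\right)+o(\rho^3).
\end{equation}

It remains to evaluate the bracket. The coefficient of $(z-Z(x))^{-1}$ in $\tilde f/\tilde g$ is $1/\theta(x)$. So $(1/\theta)'(0)$ is the coefficient of $(z-z_c)^{-1}$ in
\[
\partial_x(\tilde f/\tilde g)|_{x=0}=\zeta_0+(\zeta_1+\eta_0)k+\eta_1k^2 .
\]
By \eqref{eq:pole}, $\theta'(0)/\theta_0=\zeta_1+\eta_0+2d\eta_1$. Evaluating \eqref{eq:coef} at $p=0$ gives
\[
\frac{\zeta^-+\chi^-}{\alpha}=\frac{\zeta_0+\chi_0}\gamma-\zeta_1-\chi_1,\qquad \frac{\eta^-}\beta=\gamma\eta_1-\eta_0 .
\]
The bracket in \eqref{eq:lamVI} is therefore $-\Delta/(\gamma\Omega)$. Since $\theta_0$ and $\Delta$ depend continuously on $\phi$, Proposition~\ref{prop:large} is proved. \qed

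\subsection{The scaling chart}
As in \cite{KH}, put $r=\sqrt\epsilon$ and $x=rx_2$, and let $\mu=\epsilon m$ with $m$ bounded. After rescaling time and dividing by $g$, system \eqref{eq:Xeps} becomes
\begin{equation}\label{eq:chart}
\begin{aligned}
x_2'&=-k+r\,x_2\zeta/g+\OO(r^2),\\
z'&=x_2+r\big(\eta x_2^2+\chi z+\beta m(1-p)\big)/g+\OO(r^2).
\end{aligned}
\end{equation}
Since $g$ has the sign of $-\delta$, time has been reversed in case $VI_3$. On the horizontal line through the equilibrium, let $s$ be the $x_2$-coordinate measured from the equilibrium. Let $\Pi(s)$ be the return map of \eqref{eq:chart} after one full turn.

\begin{proposition}\label{prop:chart}
Fix any bound on $|s|$ and any sufficiently large bound on $|m|$. For small $r$,
\begin{equation}\label{eq:Pi}
\Pi(s)-s=r\,s\,W(s,m,r)\big(R_r(h_r(s))-\beta m\big).
\end{equation}
Here $W>0$ is smooth, $h_r(s)=\frac12\bar s^2$ for a smooth coordinate $\bar s=s(1+\OO(r))$, and $R_r(h)$ is smooth in $(h,r)$ up to $h=0$, with $R_0=R$. For fixed $h>0$, the periodic orbit with $h_r(s)=h$ has
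\begin{equation}\label{eq:lamchart}
\lambda=-\delta\,r\,J(h)R'(h)/\Omega+\OO(r^2).
\end{equation}
\end{proposition}
\begin{proof}
For $r=0$ the system is Hamiltonian, with Hamiltonian $H$. In polar coordinates about the equilibrium we see that $\Pi$ is smooth, also at $s=0$. It equals $s$ when $rs=0$. By the Poincar\'e--Pontryagin formula, the increment of $H$ in one turn is, to first order, the integral of the divergence of \eqref{eq:chart} over $\{H\le h\}$, where $h=s^2/2$. By \eqref{eq:kid}, \eqref{eq:coef} and \eqref{eq:parts}, this is
\[
r\,\big\langle\zeta_0+\chi_0+(\zeta_1+\chi_1)k+\eta_1x_2^2k'+\chi_1zk'-\beta mk'/\Omega\big\rangle=r\,J\,(R-\beta m)/\Omega .
\]
So the smooth function $(\Pi-s)/(rs)$ equals $J(R-\beta m)/(\Omega s^2)$ at $r=0$. By the implicit function theorem it factors as $W\cdot(\mathcal R(s,r)-\beta m)$ with $W>0$.

For $\beta m=\mathcal R(s,r)$, let $\iota(s)$ be the second intersection of the periodic orbit through $s$ with the section. Then $\iota$ is a smooth involution, $\iota(s)=-s$ for $r=0$, and $\mathcal R(\iota(s),r)=\mathcal R(s,r)$. Hence $\mathcal R$ is even in $\bar s=(s-\iota(s))/2$. By Whitney's theorem on even functions \cite{Wh}, it is a smooth function of $(\bar s^2/2,r)$. This proves \eqref{eq:Pi}, and differentiation gives \eqref{eq:lamchart}.
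\end{proof}

The Hopf bifurcation of \cite{KH} is the end point $h=0$ of the family $\beta m=R_r(h)$.

\subsection{Counting limit cycles}
\begin{proof}[Proof of Theorem~\ref{thm:count}]
We take $\Delta>0$. For $\Delta<0$, reverse time and the relevant inequalities.

We first show that there is an $h_0$ such that $R'>0$ on $[h_0,\infty)$ for every regularization function near $\phi$. If not, there are $\phi_i\to\phi$ and $h_i\to\infty$ with $R'(h_i;\phi_i)\le0$. Choose $r_i$ so small that the periodic orbits given by Proposition~\ref{prop:chart} for $h=h_i$ form a shrinking sequence, with $\rho_i\ge r_i\sqrt{h_i}$ and $-\delta\lambda_i\le r_i$. Proposition~\ref{prop:large} gives $-\delta\lambda_i\ge c\rho_i$, a contradiction. This proves the first assertion. It also proves (c), since $R$ depends continuously on $\phi$ in $C^2[0,h_0]$.

Now fix $\phi$. Lemma~\ref{lem:apriori} and Proposition~\ref{prop:large} hold along all shrinking sequences. So there are constants $c_0$ and $M>1$ such that, locally, every periodic orbit has $|\mu|\le c_0\rho^2$, and every periodic orbit with $\max|x|\ge M\sqrt\epsilon$ has $-\delta\lambda>0$. Call the latter orbits \emph{large}. They are hyperbolic, and repelling in the time direction of \eqref{eq:chart}, which we use for the rest of the proof.

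The periodic orbits are nested, and an orbit that surrounds a large one is large. There is at most one large orbit for each $(\mu,\epsilon)$. Indeed, if there were two, an orbit leaving the inner one outwards would converge to a large periodic orbit by the Poincar\'e--Bendixson theorem, and this limit would not be repelling.

Choose $s_1>2M$ with $s_1^2/2>h_0$. Apply Proposition~\ref{prop:chart} for $|s|\le2s_1$ and $|m|\le m_1$, with $m_1>c_0M^2$. If $|m|>m_1$, all periodic orbits are large, so there is at most one. Let $|m|\le m_1$, and put $h_1=h_r(s_1)$. The orbits that meet $0<s\le s_1$ correspond, with multiplicities, to the zeros of $R_r-\beta m$ in $(0,h_1]$. For small $r$, $R_r'$ has at most $n$ zeros in $[0,h_1]$. By Rolle's theorem there are at most $n+1$ such orbits. Any other periodic orbit surrounds this segment, and so is large.

Suppose that such an outer orbit exists. Then $R_r(h_1)<\beta m$. Otherwise $\Pi(s)>s$ for $s$ slightly greater than $s_1$, and the orbit through $s$ would spiral outwards to a large periodic orbit that is not repelling. So $R_r-\beta m$ is negative and increasing at $h_1$. If it has any zeros in $(0,h_1]$, then $R_r'$ vanishes somewhere between the last of them and $h_1$. Hence it has at most $n$ zeros there. This proves (a).

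Under the hypothesis of (b), $R_r'$ has exactly $n$ zeros in $[0,h_1]$, all simple and positive. By \eqref{eq:Pi} they are generic saddle-node bifurcations, and all other periodic orbits are hyperbolic. If $n=0$ then $R_r'>0$, and every periodic orbit has $-\delta\lambda>0$.

It remains to continue the family beyond $s_1$. It extends, as a family of hyperbolic orbits in the interior of $U$, over a maximal interval of $\mu$. After shrinking $U$ and $\epsilon_0$, the bound $|\mu|\le c_0\rho^2$ keeps this interval away from $\pm\mu_0$. The orbits remain large, because for $|m|\le m_1$ the point $s_1$ is periodic for only one value of $m$. So they do not shrink to the equilibrium. As its determinant is positive, they stay away from it. At the end of the interval they therefore accumulate on a periodic orbit. This orbit is large, hence hyperbolic, and by maximality it meets $\partial U$.
\end{proof}

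\section{The hyperbolic tangent}\label{sec:tanh}
For $\phi=\tanh$ we have $p'=2p(1-p)$. By \eqref{eq:kid}, $k'$ is then a positive multiple of $(k+\gamma)(1+\delta k)$. By Remark~\ref{rem:affine} we may assume that
\begin{equation}\label{eq:riccati}
k'=Q(k)\equiv(k+\gamma)(1+\delta k),\qquad z^*=0 .
\end{equation}
In case $VI_3$, comparison with \eqref{eq:pole} gives $2d=-(1+\gamma)$. This yields the formula for $\Delta$ in Theorem~\ref{thm:tanh}. In both cases \eqref{eq:parts} and \eqref{eq:riccati} give
\begin{equation}\label{eq:PF}
J=N'=\gamma\Psi+\delta N .
\end{equation}
We now express $K$ in terms of $N$ as well.

\subsection{A convolution identity}
Write $(u*w)(h)=\int_0^hu(h-v)w(v)\,dv$.

\begin{lemma}\label{lem:conv}
We have $K=\ell*J$, where $\ell$ is smooth on $[0,\infty)$ and $\ell(0)=(1+\delta\gamma)/(2\gamma)$. If $\gamma\neq1$, then $\ell'$ has no zero in $[0,\infty)$. If $\gamma=1$, then $\ell'\equiv0$.
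\end{lemma}
\begin{proof}
Put $\nu=1-\delta\gamma>0$. Integrating \eqref{eq:riccati} gives
\[
\nu z=\log(1+k/\gamma)-\log(1+\delta k),\qquad \nu V=\delta\log(1+\delta k)-\gamma\log(1+k/\gamma).
\]
Let $I(a,b)$ be the integral of $(1+k/\gamma)^a(1+\delta k)^b$ over the range of $k$. It is a beta integral:
\[
I=\gamma^{-a}\nu^{a+b+1}\,\Gamma(a+1)\times\begin{cases}\Gamma(b+1)/\Gamma(a+b+2),&\delta=-1,\\ \Gamma(-a-b-1)/\Gamma(-b),&\delta=1.\end{cases}
\]
Denote Laplace transforms by a hat, and put $\sigma=s/\nu$ for $s>1$. By \eqref{eq:abel},
\begin{align*}
\nu\,\frac{\widehat K(s)}{\widehat J(s)}=\frac{\int\nu z\,e^{-sV}dk}{\int e^{-sV}dk}
&=(\partial_a-\partial_b)\log I\,\Big|_{(a,b)=(\gamma\sigma,-\delta\sigma)}\\
&=\psi(\gamma\sigma+1)-\psi(\sigma+1)-\log\gamma+\frac{1+\delta}{2\sigma},
\end{align*}
where $\psi=\Gamma'/\Gamma$. Let $q(t)=t/(e^t-1)$. Binet's formula states that
\[
\psi(x+1)-\log x=\int_0^\infty\frac{1-q(t)}t\,e^{-xt}dt .
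\]
Hence
\[
\nu\,\frac{\widehat K}{\widehat J}=\int_0^\infty\Big(\frac{q(t)-q(t/\gamma)}t+\frac{1+\delta}2\Big)e^{-\sigma t}dt .
\]
Substituting $t=\nu h$ gives $\widehat K=\widehat\ell\,\widehat J$, with
\[
\ell(h)=\frac{1+\delta}2-\int_1^{1/\gamma}q'(c\nu h)\,dc .
\]
Finally, $q(t)=\frac t2\coth\frac t2-\frac t2$ satisfies $q'(0)=-\frac12$ and $q''>0$ on $[0,\infty)$.
\end{proof}

Since $J=N'$ and $N(0)=0$, we have $K=\ell(0)N+\ell'*N$. Together with \eqref{eq:PF}, this turns \eqref{eq:R} into
\begin{equation}\label{eq:Rtanh}
R=\frac A\gamma+\frac{L}{2\gamma}\,\frac{N}{N'}+C\,\frac{\ell'*N}{N'} .
\end{equation}
Here we used that $L=2(\gamma B-\delta A)+(1+\delta\gamma)C$ in both cases.

\subsection{The Chebyshev property}
Fix $h>0$ and write $\partial=d/dh$. For a smooth function $u$, define a symmetric bilinear form on polynomials in $\partial$ with constant real coefficients by
\[
\mathcal B_u(P_1,P_2)=(P_1P_2u)(h).
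\]
Its determinant in the basis $1,\partial,\partial^2$ is the Wronskian $\mathcal W(u,u',u'')(h)$.

\begin{lemma}\label{lem:gram}
Let $\omega$ be smooth, positive, nonincreasing and convex on $(0,\infty)$, and integrable at $0$. Let $u=h^{3/2}*\omega$. Then $\mathcal B_u$ is positive definite on the span of $1$ and $\partial(\partial-c)$, where $c$ is the constant $3/(2h)$.
\end{lemma}
\begin{proof}
By scaling we may take $h=1$. The Gram matrix is
\[
\begin{pmatrix}u&u''-\frac32u'\\ u''-\frac32u'&\ u''''-3u'''+\frac94u''\end{pmatrix},
\]
and it depends linearly on $\omega$. Write
\[
\omega(v)=\omega(1)+|\omega'(1)|(1-v)+\tilde\omega(v).
\]
Then $\tilde\omega\ge0$ and $\tilde\omega(1)=\tilde\omega'(1)=0$. The functions $1$ and $1-v$ give $u=\frac25h^{5/2}$ and $u=\frac25h^{5/2}-\frac4{35}h^{7/2}$. Their Gram matrices are
\[
\begin{pmatrix}2/5&0\\0&3/4\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}2/7&-2/5\\-2/5&9/4\end{pmatrix},
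\]
and both are positive definite.

For $\tilde\omega$, the first four derivatives of $u$ at $h=1$ may be computed by differentiating the kernel $t^{3/2}$, $t=1-v$, under the integral sign. To see this, put the derivatives on $\tilde\omega$ near $t=0$ and integrate by parts. The boundary terms vanish because $\tilde\omega$ has a double zero. So the Gram matrix is the integral over $0<t<1$ of $\tilde\omega(1-t)$ times
\[
\begin{pmatrix}t^{3/2}&\frac34t^{-1/2}(1-3t)\\[2pt] \frac34t^{-1/2}(1-3t)&\ \frac9{16}t^{-5/2}(1+2t+3t^2)\end{pmatrix}.
\]
This matrix has determinant $\frac98(4-3t)>0$, so it is positive definite too. Since $\omega(1)>0$, the lemma follows.
\end{proof}

We also use Schaaf's criterion \cite{Sch}, in the following form. If $k(0)=0$, $k'>0$ and $5(k'')^2>3k'k'''$, then the period of the oscillations of $z''+k(z)=0$ increases with the energy.

\begin{proposition}\label{prop:cheb}
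We have $\mathcal W(N,N')<0$ and $\mathcal W(N,N',N'')<0$ on $(0,\infty)$. Consequently, every non-trivial linear combination of $N,N',N''$ has at most two zeros in $(0,\infty)$, counted with multiplicity.
\end{proposition}
\begin{proof}
By \eqref{eq:PF} and Lemma~\ref{lem:mono}, $N'/N=\delta+\gamma\Psi/N$ has negative derivative. So $\mathcal W(N,N')<0$, and $\mathcal B_N$ has a negative direction in the span of $1$ and $\partial$. For the second inequality it is therefore enough to find a plane, within the span of $1,\partial,\partial^2$, on which $\mathcal B_N$ is positive definite. We use that
\[
\frac{dj_\pm}{dv}=\frac{Q(\pm j_\pm)}{j_\pm}>0 .
\]

\emph{Case $II_2$.} By \eqref{eq:parts}, $N$ is a positive multiple of $h^{3/2}*(\omega_++\omega_-)$, where
\[
\omega_\pm=\frac{Q(\pm j_\pm)}{j_\pm}=\frac\gamma{j_\pm}\pm(1-\gamma)-j_\pm .
\]
Now $(\log\omega_\pm)'=-1-\gamma/j_\pm^2$ is negative and increasing. So $\omega_\pm$ is decreasing and convex, and Lemma~\ref{lem:gram} gives the plane.

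\emph{Case $VI_3$.} Put $u=\gamma\int_0^h\Psi$. This is a positive multiple of $h^{3/2}*\omega_1$, where $\omega_1=1/j_++1/j_-$. We have
\[
-\frac d{dv}\frac1{j_\pm}=\frac1{j_\pm}\Big(\frac\gamma{j_\pm}\pm1\Big)\Big(\frac1{j_\pm}\pm1\Big).
\]
Since $j_-<\gamma<1$, all three factors are positive and decreasing. So $\omega_1$ is decreasing and convex, and Lemma~\ref{lem:gram} applies to $u$.

By \eqref{eq:PF}, $(\partial-1)N=u'$. Hence the Gram matrix of $\mathcal B_N$ on $\{1,(\partial-1)(\partial-c)\}$ equals the Gram matrix of $\mathcal B_u$ on $\{1,\partial(\partial-c)\}$ plus
\[
\begin{pmatrix}\int_0^hN&0\\0&-\gamma(\partial-c)^2\Psi\end{pmatrix}.
\]
It remains to show that $(\partial-c)^2\Psi\le0$ at $h$. First, by \eqref{eq:abel},
\[
\Psi'(h)=\sqrt{2h}\int_0^1(1-t)^{-1/2}\omega_1(ht)\,dt .
\]
So $\Psi'/\sqrt h$ decreases, that is, $h\Psi''\le\frac12\Psi'$. Second, $\Psi'$ is the period of $z''+k(z)=0$. Since $(Q')^2=4Q+(1-\gamma)^2$,
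\[
5(k'')^2-3k'k'''=2Q^2\big((Q')^2-3Q\big)>0 .
\]
By Schaaf's criterion $\Psi'$ increases, and so $\Psi\le h\Psi'$. Therefore
\[
h^2(\partial-c)^2\Psi=h^2\Psi''-3h\Psi'+\tfrac94\Psi\le\big(\tfrac12-3+\tfrac94\big)h\Psi'<0 .
\]

The last assertion is the usual Wronskian criterion for extended complete Chebyshev systems \cite{Kar}, since $N>0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tanh}]
Put $Y=\ell'*N$, $R_1=N/N'$ and $R_2=Y/N'$. Since $N/h^2$ is smooth and positive on $[0,\infty)$, both $R_1$ and $R_2$ are smooth there, with
\begin{equation}\label{eq:R12}
R_1=\tfrac12h+\OO(h^2),\qquad R_2=\tfrac16\ell'(0)h^2+\OO(h^3).
\end{equation}
By Proposition~\ref{prop:cheb}, $R_1'>0$ on $[0,\infty)$. By \eqref{eq:Rtanh},
\begin{equation}\label{eq:Rprime}
R'=R_1'\Big(\frac L{2\gamma}+C\,\frac{R_2'}{R_1'}\Big),\qquad R'(0)=\frac L{4\gamma}.
\end{equation}
If $(1-\gamma)C=0$, then $L=2\Delta$, $CR_2\equiv0$, and $R'$ has no zero.

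Suppose that $(1-\gamma)C\ne0$. We claim that $(R_2'/R_1')'$ has no zero in $[0,\infty)$. At $h=0$ this follows from \eqref{eq:R12}. Fix $h_*>0$. Since $\mathcal W(N,N')\neq0$, there is an operator $P=\partial^2+c_1\partial+c_0$ with constant coefficients such that $PN(h_*)=PN'(h_*)=0$. Then $PN$ has a double zero at $h_*$. By Proposition~\ref{prop:cheb} it has no zero in $(0,h_*)$. As $N(0)=N'(0)=0$, Lemma~\ref{lem:conv} gives
\[
PY(h_*)=(\ell'*PN)(h_*)\ne0 .
\]
A row operation now shows that $\mathcal W(N',N,Y)=\mathcal W(N',N)\,PY\ne0$ at $h_*$. Since
\[
\mathcal W(N',N,Y)=(N')^3(R_1')^2\,(R_2'/R_1')',
\]
the claim follows.

Thus in all cases $R'$ has at most one zero in $[0,\infty)$, counted with multiplicity, and Theorem~\ref{thm:count}(a) gives the bound two. Moreover $R'$ has the sign of $L$ at $0$ and the sign of $\Delta$ near infinity. So it has no zero if $L\Delta>0$, and one simple positive zero if $L\Delta<0$. Statements (a) and (b) follow from Theorem~\ref{thm:count}.
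\end{proof}

\section{Other regularization functions}\label{sec:other}
For $\tanh$, the four integrals in \eqref{eq:R} satisfy the linear relation \eqref{eq:PF}. We now show that for any other $\phi$ they can be made independent. On the interval $\mathcal I=\{|\phi|<1\}$, let
\[
S=\frac{p'''}{p'}-\frac32\Big(\frac{p''}{p'}\Big)^2
\]
be the Schwarzian derivative.

\begin{lemma}\label{lem:schwarz}
The Wronskian of $1,p,p^2,p',zp'$ is a nowhere vanishing multiple of $3(S')^2-2SS''$ on $\mathcal I$. If it vanishes identically, then $\phi(z)=\tanh(c_1z+c_2)$.
\end{lemma}
\begin{proof}
Use $p$ as the variable on $\mathcal I$. For any function $\xi(z)$, three differentiations give the classical identity
\begin{equation}\label{eq:bol}
\frac{d^3}{dp^3}(\xi p')=\frac{\xi'''+2S\xi'+S'\xi}{(p')^2}.
\end{equation}
Taking $\xi=1$ and $\xi=z$, we find that the Wronskian with respect to $p$ is $2(p')^{-5}(3(S')^2-2SS'')$.

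Suppose that it vanishes identically. Then $|S|^{-1/2}$ is affine on each component of $\{S\ne0\}$, so such a component has no end point inside $\mathcal I$. Hence either $S=\pm\xi^{-2}$ with $\xi$ affine and positive on $\mathcal I$, or $S\equiv0$, in which case we put $\xi=1$. By \eqref{eq:bol}, $\xi p'$ is a polynomial in $p$ of degree at most two. It tends to zero at both ends of $\mathcal I$, because $\phi\in\T$. So
\begin{equation}\label{eq:hill}
\xi p'=c\,p(1-p),\qquad c>0.
\end{equation}
If $\xi$ were not constant, $\mathcal I$ would have a finite end $z_0$, and $p/(1-p)$ would be a multiple of a power of $\xi$. Then $\xi(z_0)=0$, and $p$ or $1-p$ would behave like a power of $|z-z_0|$. This is impossible, because $p$ is smooth and is constant on one side of $z_0$. So $\xi$ is constant and \eqref{eq:hill} is the logistic equation.
\end{proof}

Let $\mathbf t(w)\in\R^4$ be the vector of Taylor coefficients of $h,h^2,h^3,h^4$ in $\av w$.

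\begin{lemma}\label{lem:indep}
Suppose that $3(S')^2\neq2SS''$ at some point $z_0\in\mathcal I$. Then, for each of the two types, there are $\alpha,\beta$ for which $\mathbf t(1),\mathbf t(k^2),\mathbf t(k'),\mathbf t(zk')$ are linearly independent.
\end{lemma}
\begin{proof}
We begin with $VI_3$. Choose $\beta$ so that $z_c=z_0$. For small $\sigma>0$, choose $\alpha$ so that $z^*=z_0-\sigma$. Since $k$ is an affine function of $1/(p-p(z_0))$,
\[
\operatorname{span}\{1,k,k^2,k',zk'\}=(p-p(z_0))^{-2}\operatorname{span}\{1,p,p^2,p',zp'\}.
\]
This space does not depend on $\sigma$. By Lemma~\ref{lem:schwarz} it contains functions $w_j=(z_0-z)^j(1+\OO(z_0-z))$ for $-2\le j\le2$.

Put $z=z_0-\sigma t$ and let $\sigma\to0$. In $C^\infty$ near $t=1$,
\[
k\to\frac{1-t}t,\qquad \frac V\sigma\to V_0\equiv t-1-\log t,\qquad \sigma^{-j}w_j\to t^j .
\]
Hence, in $C^\infty$ near $h=0$,
\[
\sigma^{-j-3/2}\av{w_j}(\sigma h)\to I_j(h)\equiv2\sqrt2\int_0^\infty t^j(h-V_0)_+^{1/2}dt .
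\]
The Laplace transforms satisfy $\widehat I_j/\widehat I_0=s^{-j}\,\Gamma(s+j+1)/\Gamma(s+1)$. For $j=0,1,2,-2$ these ratios are
\[
1,\qquad 1+s^{-1},\qquad 1+3s^{-1}+2s^{-2},\qquad 1+s^{-1}+s^{-2}+s^{-3}+\OO(s^{-4}).
\]
They are independent modulo $\OO(s^{-4})$. By Watson's lemma, the vectors formed by the first four Taylor coefficients of these $I_j/h$ are independent. The same then holds for the vectors $\mathbf t(w_j)$ when $\sigma$ is small. Since $\mathbf t(k)=0$, this proves the lemma for $VI_3$.

Now keep this $z^*$ fixed. For either type, $k$ is a positive constant multiple of
\[
\frac{p-p^*}{1+\tau(p-p^*)},\qquad \tau=\frac{1+\beta}{g(p^*)} .
\]
The constant does not affect independence, so we set it equal to one. Then $k'(z^*)$ does not depend on $\tau$, and the higher derivatives of $k$ at $z^*$ are polynomials in $\tau$. So the determinant of the four vectors is a polynomial in $\tau$. We have just shown that it is not identically zero. For type $II_2$, take $\alpha=p^*/(1-p^*)$ and let $\beta<0$ vary. Then $\tau$ ranges over an interval, and the determinant is non-zero for all but finitely many $\beta$.
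\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemmas~\ref{lem:schwarz} and~\ref{lem:indep}, we can choose $\alpha,\beta$ so that $\Psi,N,K,J$ are linearly independent on every interval $(0,h)$. So there are points $0<h_1<\dots<h_4$, as small as we like, at which the matrix of their values is invertible. Choose $(A,B,C,m)$ so that $R-\beta m$ has alternating signs at these points. This is an open condition on all the coefficients. By a small change of $A$ we can also achieve $\Delta\ne0$.

For small $r$, the function $R_r-\beta m$ has the same alternating signs. By Sard's theorem, after a small change of $m$ its zeros are simple. Proposition~\ref{prop:chart} then gives three hyperbolic limit cycles.
\end{proof}

\begin{remark}\label{rem:cubic}
These cycles lie in the region $z\in\mathcal I$. So the conclusion also holds for functions that are smooth only on $\mathcal I$, provided that $3(S')^2\not\equiv2SS''$. An example is the cubic $\frac32z-\frac12z^3$ used in \cite{KH}, for which $S=-2-8z^2+\OO(z^4)$.
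\end{remark}

\section{Removing the saddle-node bifurcations}\label{sec:remove}
We first reduce Theorem~\ref{thm:remove} to a construction in the larger class $\T$.

\begin{lemma}\label{lem:trunc}
Suppose that some $\phi\in\T$ has $\Delta\ne0$ and $R'\ne0$ on $[0,\infty)$. Then so does some Sotomayor--Teixeira function.
\end{lemma}
\begin{proof}
Let $\varpi:\R\to[0,1]$ be smooth, positive exactly on $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. Define $\phi_i\in\T$ by
\[
\phi_i'(z)=c_i\,\varpi(z/i)\big(\phi'(z)+i^{-2}\big),
\]
where $c_i\to1$ makes the integral equal to $2$. Then $\phi_i\to\phi$ in $\T$. By Theorem~\ref{thm:count}(c), $\phi_i$ has both properties for large $i$. By Remark~\ref{rem:affine}, so does the Sotomayor--Teixeira function $\phi_i(iz)$.
\end{proof}

We construct $k$ and recover $p$ by inverting the M\"obius map $p\mapsto k$. In case $VI_3$ this defines $p$ for $z<z_c$. It then suffices that $1/k$ extends smoothly to $z_c$ with a simple zero, because $p$ can be continued beyond $z_c$ without affecting $R$ or $\Delta$.

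\subsection{Case $VI_3$ with $B=0$}\label{sec:B0}
Here $\Delta=\gamma C-A\neq0$. Take $k=-\gamma-1/z$ on $z<z_c=0$. Then $k'=(k+\gamma)^2$ and $zk'=-(k+\gamma)$. So $J=\gamma^2\Psi+N$, $K=-\gamma\Psi$ and
\[
R=-\frac{\Delta}{\gamma^2+N/\Psi}.
\]
By Lemma~\ref{lem:mono}, $R'\ne0$ on $[0,\infty)$.

\subsection{The remaining cases}\label{sec:rest}
Since $R$ and $\Delta$ are linear in $(A,B,C)$, we may assume that $A+\gamma B>0$ in case $II_2$ and that $B>0$ in case $VI_3$. Put $s_\infty=(1+\gamma)/2$ in case $II_2$ and $s_\infty=\infty$ in case $VI_3$.

We parametrize the graph of $k$ in such a way that $V$ becomes even. Let $e$ and $u>0$ be smooth even functions on $(-s_\infty,s_\infty)$, with $e=0$ near $0$ and $|e'|\le1$. Put
\begin{equation}\label{eq:param}
k=s+e(s),\qquad z=\int_0^su(t)\Big(1-\frac{e(t)}t\Big)dt .
\end{equation}
Then $dz/ds>0$, and $dV/ds=u(s^2-e^2)/s$ is odd. So $z_\pm(v)$ correspond to $\pm s$, and $\omega_w\,dv/ds$ is twice the even part of $w\,dz/ds$. For $w=k'$ this even part is $1$. For $w=A+Bk^2+Czk'$ it is
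\[
b=u\Lambda+C\Big(e'T-\int_0^s\frac{u(t)e(t)}t\,dt\Big),\qquad \Lambda=A+B(s^2-e^2),\qquad T=\int_0^su .
\]
We have
\begin{equation}\label{eq:bprime}
b'=u'\Lambda+u\Lambda'+C\big(u\,(e'-e/s)+e''T\big).
\end{equation}
If $b'>0$ on $(0,s_\infty)$, then $R'>0$ on $(0,\infty)$ by Lemma~\ref{lem:mono}. If also $b''(0)>0$, then $b$ has positive derivative with respect to $v$ at $v=0$, and $R'(0)>0$ by \eqref{eq:abel}. We now arrange both conditions.

\emph{Choice of $e$.} We choose $0<s_1<s_2<s_\infty$ and $|\vartheta|<1$ with $A+B(1-\vartheta^2)s_1^2>0$, and define $e$ for $s\ge s_1$, as follows.
\begin{itemize}
\item[$II_2$:] Take $\vartheta=(1-\gamma)/(1+\gamma)$, so that $(1-\vartheta^2)s_\infty^2=\gamma$. Take $s_1$ close to $s_\infty$, and let $e=\vartheta s$ on $[s_1,s_\infty)$.
\item[$VI_3$:] Take $s_1$ large, $s_2=2s_1$ and $\vartheta=1-\gamma/(3s_1)$. Let $e=\vartheta s$ on $[s_1,s_2]$. Since $s_2-e(s_2)<\gamma$, we can continue $e$ so that $0\le e'<1$ up to some point and $e=s-\gamma$ from that point on.
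\end{itemize}
On $[0,s_1]$ let $e(s)=\sigma e_0(s/\sigma)$, where $0<\sigma<s_1/2$. Here $e_0$ is a fixed smooth function that vanishes near $0$, has $|e_0'|<1$, and equals $\vartheta t$ for $t\ge1$. Then $k$ has the required limits at $\pm s_\infty$, $(s^2-e^2)'>0$ for $s>0$, and $\Lambda>0$ on $[s_1,s_\infty)$.

\emph{Choice of $u$.} Let
\[
u=u_1\exp\Big(M\int_0^s\varphi\Big),
\]
where $M$ is large, $u_1>0$ is smooth and even, and $\varphi$ is smooth and odd. We require $\varphi\ge0$ for $s\ge0$ and $\varphi>0$ for $s>s_1$. Near $s_\infty$ we take $u_1=1/\Lambda$, with $\varphi=1/(s_\infty-s)$ in case $II_2$ and $\varphi=1/s^2$ in case $VI_3$.

The exponential factor is nondecreasing for $s\geq0$. So $T/u$ is bounded on compact subsets of $[0,s_\infty)$, uniformly in $M$. On such sets \eqref{eq:bprime} gives
\begin{equation}\label{eq:dom}
b'/u=M\varphi\Lambda+\OO(1)\qquad\text{as }M\to\infty .
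\end{equation}
Near $s_\infty$ we have exactly $b'/u=M\varphi\Lambda$ in case $II_2$. In case $VI_3$ we have $b'/u=M\Lambda/s^2+\gamma C/s$ there, with $\Lambda\sim2\gamma Bs$. Thus $b'>0$ on $[s_2,s_\infty)$ for large $M$. On $[0,s_2]$ we distinguish two cases.

\emph{Suppose that $A\ge0$.} Then $\Lambda>0$ on $(0,s_2]$. Take $u_1=1$ on $[0,s_2]$, and take $\varphi>0$ for all $s>0$, with $\varphi'(0)>0$. On a neighbourhood of $0$ where $e=0$, we have $b'/u=M\varphi\Lambda+2Bs$. For large $M$ this is at least a positive multiple of $s$; note that $B>0$ if $A=0$. On the rest of $(0,s_2]$ we use \eqref{eq:dom}.

\emph{Suppose that $A<0$.} Then $B>0$, so $\Lambda'>0$ for $s>0$ and $\Lambda''(0)>0$. Take $\varphi=0$ on $[0,s_1]$, and $u_1(s)=u_0(s/\sigma)$ on $[0,s_2]$. Here $u_0$ is a fixed smooth even function with $u_0'<0$ on $(0,2)$ and $u_0=1$ on $[2,\infty)$. For small $\sigma$ we have $\Lambda\le A/2$ on $[0,2\sigma]$. Hence $u'\Lambda\ge0$ on all of $[0,s_2]$. On this interval, the term with the factor $C$ in \eqref{eq:bprime} is bounded independently of $\sigma$ and $M$. It vanishes unless $s/\sigma$ lies in a fixed compact subset of $(0,2)$, and there $u'\Lambda\ge c/\sigma$. So for small $\sigma$ we have $b'>0$ on $(0,s_2]$ and $b''(0)>0$, for every $M$. We fix such a $\sigma$ and then take $M$ large.

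\emph{Behaviour at the ends.} In case $II_2$, $u$ is of exact order $(s_\infty-|s|)^{-M}$ near $\pm s_\infty$. For $M>1$ it follows that $z\to\pm\infty$ and $zk'(z)=\OO(s_\infty-|s|)\to0$. So \eqref{eq:param} defines a function in $\T$, and $\Delta=A+\gamma B>0$.

In case $VI_3$, $u$ is a constant multiple of $e^{-M/s}/\Lambda$ for large $s$, and $\Lambda$ is affine there. As $s\to-\infty$ we have $z\to-\infty$, and $k$ is eventually equal to $-\gamma$, with $k'>0$ wherever $k>-\gamma$. For large positive $s$ we have $k=2s-\gamma$ and $dz/ds=\gamma u/s$. So $z$ and $1/k$ are smooth functions of $1/s$, with non-zero derivatives at $1/s=0$. Hence $1/k$ extends smoothly to $z_c$ with a simple zero. Finally, \eqref{eq:pole} gives
\[
\frac{dz}{dk}=\frac1{\theta_0k^2}\Big(1+\frac{2d}k+\OO(k^{-2})\Big).
\]
Comparing coefficients shows that $d+M$ does not depend on $M$. By \eqref{eq:Delta}, $\Delta>0$ for large $M$.

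\begin{proof}[Proof of Theorem~\ref{thm:remove}]
Sections~\ref{sec:B0} and~\ref{sec:rest} give a function $\phi\in\T$ with $\Delta\neq0$ and $R'\neq0$ on $[0,\infty)$. By Lemma~\ref{lem:trunc} we may take it to be a Sotomayor--Teixeira function. Now apply Theorem~\ref{thm:count} with $n=0$.
\end{proof}

\section{Examples}\label{sec:ex}
If $(1-\gamma)C=0$ then $L=2\Delta$. So for $\Delta\ne0$, $\tanh$ creates no saddle-node bifurcation when $\gamma=1$ or when $\chi^\pm=0$. This covers all systems in which $X^\pm$ do not depend on $y$. An example is the $II_2$ model of \cite{KH},
\[
X^+=\begin{pmatrix}-1-7x\\x+2x^2\end{pmatrix},\qquad X^-=\begin{pmatrix}1-6x\\(x-\mu)-2(x-\mu)^2\end{pmatrix},
\]
whose linear regularization was shown there to have a saddle-node bifurcation. It has $\gamma=1$, $(A,B,C)=(-13,4,0)$ and $\Delta=-9$. With $\tanh$, its local limit cycle is unique, hyperbolic and attracting whenever it exists.

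The bound two is already attained by piecewise linear systems. Consider
\begin{align*}
II_2:&\quad X^+=\begin{pmatrix}-1\\x\end{pmatrix},\quad X^-=\begin{pmatrix}1-5x\\2(x-\mu)+6y\end{pmatrix},\\
VI_3:&\quad X^+=\begin{pmatrix}1\\x\end{pmatrix},\quad X^-=\begin{pmatrix}-1-2x\\-2(x-\mu)+6y\end{pmatrix}.
\end{align*}
Both have $\gamma=\frac12$, $B=0$ and $C=-6$, with $A=1$ and $A=-4$ respectively. In both cases $\Delta=1$ and $L=-1$, so Theorem~\ref{thm:tanh}(b) applies.

\section{Discussion and Conclusions}\label{sec:concl}
We have solved two extremal problems for the regularized two-fold. If the regularization function is chosen for a given non-degenerate system, the least possible bound on the number of local limit cycles is one. If a single function in $\T$ must serve for all non-degenerate systems, the least possible bound is two, and only $\tanh$ achieves it, up to an affine change of its argument. For $\tanh$, the sign of $L\Delta$ decides whether there is a saddle-node bifurcation, and it can be read off from the Taylor coefficients in \eqref{eq:normal}.

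The condition $\Delta\ne0$ cannot simply be dropped. For example, in case $II_2$ with $\Delta=0$, the PWS return map for $\mu=0$ can have infinitely many hyperbolic fixed points accumulating at the two-fold. Any finite number of them persist under every regularization.

Some questions remain. For each fixed Sotomayor--Teixeira function, and for the cubic, we know that the maximal number of limit cycles is at least three, but we do not know its value. The functions constructed in section~\ref{sec:remove} are in general not odd, and we have not decided whether odd ones always exist. Finally, infinite smoothness was used in Lemma~\ref{lem:schwarz} to exclude the Hill functions $p=z_+^n/(1+z_+^n)$, which also solve \eqref{eq:hill}. It would be interesting to know whether they share the bound two.

\end{document}
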